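\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\logic}{\mathcal}
\newcommand{\LL}{\logic{L}}
\newcommand{\B}{\logic{B}}
\newcommand{\CL}{\logic{CL}}
\newcommand{\LP}{\logic{LP}}
\newcommand{\K}{\logic{K}}
\newcommand{\Kleq}{\logic{K}^{\leq}}
\newcommand{\ETL}{\logic{ETL}}
\newcommand{\ECQ}{\logic{ECQ}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\dmneg}{{-}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\DeclareMathOperator{\Lit}{Lit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A classification of the super-Belnap logics with interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

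\begin{document}

\maketitle

\begin{abstract}
We determine which extensions of the four-valued Dunn--Belnap logic have Craig interpolation. P\v{r}enosil proved that it suffices to be axiomatized by generalized cut rules. We show that this condition is also necessary, with exactly three exceptions: the Logic of Paradox, its extension by the rule of explosion, and classical logic. Interpolation always holds in a uniform Lyndon form when it holds at all, and every extension of Exactly True Logic has it. Deciding whether a finite set of rules axiomatizes a logic with interpolation is NEXPTIME-complete. We also show that exactly five of these logics have Maehara interpolation, and that exactly six can derive clauses from clauses in atomic steps with a bounded number of premises.
\end{abstract}

\section{Introduction}

The Dunn--Belnap logic $\B$ has a continuum of extensions, known as \emph{super-Belnap logics} \cite{rivieccio12,apr17,prenosil23}. Among them are the strong Kleene logic $\K$, the Logic of Paradox $\LP$, the Exactly True Logic $\ETL$ \cite{pietz13}, the logic $\ECQ$ of the rule of explosion, and classical logic $\CL$. Maksimova \cite{maksimova77} determined which superintuitionistic logics have Craig interpolation. Here we solve the same problem for super-Belnap logics.

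Interpolation for $\B$ goes back to Anderson and Belnap \cite{anderson75}. Bendov\'{a} \cite{bendova05} proved it for $\K$ and refuted it for $\Kleq = \K \cap \LP$. Milne \cite{milne16} showed that a classical interpolant can be chosen to follow from the premise in $\K$ and to entail the conclusion in $\LP$. Such split forms of interpolation were studied further by Blomet \cite{blomet25}, while Wintein and Muskens \cite{wintein17} gave a common treatment of $\B$, $\K$, $\LP$, and $\CL$.

The closest earlier work is P\v{r}enosil's paper \cite{prenosil17}. Using a normal form theorem for Gentzen calculi, he proved that every logic axiomatized over $\B$ by \emph{generalized cut rules} has interpolation, and that so do $\LP$, $\LP \vee \ECQ$, and $\CL$. In the other direction, he showed that a logic with interpolation other than $\B$ and $\LP$ must extend $\ECQ$. This leaves a wide gap, since $\ECQ$ has a continuum of extensions and not all of them have interpolation. We know of no later work which closes it.

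Our main result is that P\v{r}enosil's list is complete (Theorem~\ref{thm:classification}). No finitarity assumption is needed if arbitrary sets of premises are allowed in the definition of interpolation. The theorem also describes all the ways in which interpolation can be split between two sublogics, and shows that the interpolants may be required to respect polarity. Outside the three exceptional logics they are obtained simply by erasing literals from the conclusion. The key step is a substitution which separates the conclusion of an arbitrary rule from its premises, leaving only one variable in common. An interpolant in one variable then turns the rule into a generalized cut rule.

The classification has several consequences. Every extension of $\ETL$ has interpolation, however it is presented (Theorem~\ref{thm:etl}). Only $\B$, $\K$, $\LP$, $\CL$, and the trivial logic have the stronger Maehara property (Theorem~\ref{thm:maehara}). Apart from the three exceptions, finitary logics with interpolation correspond to classes of finite graphs closed under disjoint unions and homomorphic images (Theorem~\ref{thm:graphs}). The use of graphs in this subject is due to P\v{r}enosil \cite{prenosil23}, who obtained correspondences of this kind for the finitary explosive extensions of $\B$ and the finitary extensions of $\ETL$. We use graphs to show that interpolation for finitely axiomatized logics is NEXPTIME-complete (Theorem~\ref{thm:complexity}). Finally, to obtain normal proofs in an arbitrary logic, \cite{prenosil17} adds infinitely many expansions of each rule to the calculus. We prove that rules with unboundedly many premises are unavoidable in all but six logics (Theorem~\ref{thm:local}).

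Section~\ref{sec:preliminaries} fixes notation and lists the known facts that we use. Section~\ref{sec:interpolation} contains the classification, Section~\ref{sec:graphs} deals with graphs and complexity, and Section~\ref{sec:local} with normal proofs. All logics considered are propositional.

\section{Preliminaries}
\label{sec:preliminaries}

Formulas are built from countably many variables using $\wedge$, $\vee$, $\dmneg$, $\top$, and $\bot$. A \emph{logic} is a substitution-invariant consequence relation, not necessarily finitary. Its \emph{finitary part} is axiomatized by its rules with finitely many premises. We count the trivial logic among the super-Belnap logics, and all axiomatizations are relative to $\B$. An injective renaming of variables has a left inverse and so does not affect the validity of a rule. We may therefore always assume that fresh variables are available.

A \emph{literal} is a variable or a negated variable, and $\bar{l}$ is the complement of the literal $l$. We write $\Lit \varphi$ for the set of literals in the negation normal form of $\varphi$ and $\Var \varphi$ for the set of its variables, and likewise for sets of formulas. Replacing literals in a formula always means replacing them in its negation normal form.

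It will be convenient to present four-valued valuations as sets. A \emph{state} is any set $x$ of literals. It \emph{satisfies} $\varphi$, written $x \vDash \varphi$, if the negation normal form of $\varphi$ is true when exactly the literals in $x$ are counted as true. Satisfaction of $\varphi$ is monotone in $x$ and depends only on $x \cap \Lit \varphi$. A state is \emph{consistent} (\emph{complete}, \emph{classical}) if it contains at most (at least, exactly) one literal from each complementary pair. Then $\Gamma \vdash_{\B} \varphi$ if and only if every state which satisfies $\Gamma$ satisfies $\varphi$. Restricting to consistent, complete, or classical states yields $\K$, $\LP$, or $\CL$, respectively. These four logics are finitary. Two formulas are called \emph{equivalent} if the same states satisfy them. Up to equivalence there are only finitely many formulas in a given finite set of variables.

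Up to equivalence, a substitution $\sigma$ may be specified by giving its value on either literal of each complementary pair. If $\sigma^{*} x = \set{l}{x \vDash \sigma l}$, then
\[
  x \vDash \sigma \varphi \quad \text{if and only if} \quad \sigma^{*} x \vDash \varphi.
\]
Consequently, if $\varphi'$ arises from $\varphi$ by replacing each literal $l$ by a formula which entails $\sigma l$ in $\B$, then $\varphi' \vdash_{\B} \sigma \varphi$. We refer to this as \emph{monotonicity}.

A \emph{clause} is a finite set of literals, identified with its disjunction. It is \emph{tautological} if it contains a complementary pair. Each formula $\varphi$ is equivalent to a conjunction of clauses included in $\Lit \varphi$. Considering the state which consists of all literals outside a clause $C$, we see that for each set of clauses $\Gamma$
\begin{equation} \label{eq:clauses}
\begin{aligned}
  \Gamma \vdash_{\B} C & \iff C \text{ includes a member of } \Gamma, \\
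  \Gamma \vdash_{\LP} C & \iff \Gamma \vdash_{\B} C \text{ or } C \text{ is tautological}.
\end{aligned}
\end{equation}

The named logics have the following axiomatizations \cite{apr17,prenosil17}:
\begin{align*}
  \ECQ &: \ p, \dmneg p \vdash \bot, & \ETL &: \ p, \dmneg p \vee q \vdash q, \\
  \K &: \ (p \wedge \dmneg p) \vee s \vdash s, & \LP &: \ \emptyset \vdash r \vee \dmneg r, \\
  \Kleq &: \ (p \wedge \dmneg p) \vee s \vdash s \vee r \vee \dmneg r.
\end{align*}
We have $\ECQ \subseteq \ETL \subseteq \K$, and we shall need the following facts about the lattice of super-Belnap logics.

\begin{proposition}[\cite{pynko00,apr17,prenosil23}] \label{prop:known}
Let $\LL$ be a non-trivial super-Belnap logic.
\begin{itemize}
\item[(i)] Either $\LL \subseteq \K$ or $\LP \subseteq \LL$. In the latter case $\LL$ is one of $\LP$, $\LP \vee \ECQ$, and $\CL = \LP \vee \ETL$.
\item[(ii)] $\LL$ lies in one of the intervals $[\B, \LP]$, $[\ECQ, \LP \vee \ECQ]$, $[\ETL, \CL]$.
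\item[(iii)] If $\LL \neq \B$, then $p, \dmneg p \vdash_{\LL} q \vee \dmneg q$.
\item[(iv)] $\Gamma \vdash \varphi$ holds in $\LP \vee \ECQ$ if and only if $\Gamma \vdash_{\LP} \varphi$ or no classical state satisfies $\Gamma$.
\end{itemize}
\end{proposition}

\begin{definition}
An \emph{interpolant} of $\Gamma \vdash_{\LL} \varphi$ is a formula $\chi$ such that $\Gamma \vdash_{\LL} \chi$, $\chi \vdash_{\LL} \varphi$, and $\Var \chi \subseteq \Var \Gamma \cap \Var \varphi$. It is a \emph{Lyndon interpolant} if $\Lit \chi \subseteq \Lit \Gamma \cap \Lit \varphi$. The logic $\LL$ has \emph{(Lyndon) interpolation} if each of its rules has a (Lyndon) interpolant. Given super-Belnap logics $\LL_{1}, \LL_{2} \subseteq \LL$, it has \emph{(Lyndon) $(\LL_{1}, \LL_{2})$-interpolation} if we may also require that $\Gamma \vdash_{\LL_{1}} \chi$ and $\chi \vdash_{\LL_{2}} \varphi$.
\end{definition}

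The definition in \cite{prenosil17} concerns only rules with one premise. We call that property \emph{simple interpolation}. A logic has simple interpolation if and only if its finitary part has interpolation, so our results cover both notions, and the two agree for finitary logics.

The structural rules of \cite{prenosil17} are rules between atomic sequents. Such a rule is a generalized cut rule if each variable of its conclusion stays on one side of the sequents throughout the rule. Atomic sequents correspond to clauses, with the left-hand side giving the negated variables. Since premises can be split into clauses without introducing new literals, the following definition yields the same logics.

\begin{definition}
A \emph{generalized cut rule} is a rule $\Gamma \vdash C$, where $C$ is a clause and $\bar{l} \notin C \cup \Lit \Gamma$ for each $l \in C$. A \emph{cut logic} is a logic axiomatized by generalized cut rules. The logic axiomatized by the generalized cut rules valid in $\LL$ is denoted by $\LL_{\cut}$.
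\end{definition}

Thus $\B$, $\ECQ$, $\ETL$, and $\K$ are cut logics. So is the trivial logic, which is axiomatized by $\emptyset \vdash \bot$.

\section{Interpolation and generalized cut rules}
\label{sec:interpolation}

We begin by associating a generalized cut rule with an arbitrary rule $\Gamma \vdash C$ whose conclusion is a clause. Let $s$ and $r$ be distinct variables which do not occur in the rule, and let $\Gamma^{C}$ be the result of replacing each literal $l \in C$ by $l \wedge s$ throughout $\Gamma$. Since $\dmneg s \notin \Lit \Gamma^{C}$, the rule $\Gamma^{C} \vdash s$ is a generalized cut rule.

\begin{lemma}[Separation] \label{lem:separation}
Let $\LL$ be a super-Belnap logic.
\begin{itemize}
\item[(i)] If $\Gamma^{C} \vdash_{\LL} s$, then $\Gamma \vdash_{\LL} C$.
\item[(ii)] If $\Gamma \vdash_{\LL} C$, then $\Gamma^{C} \vdash_{\LL} s \vee r \vee \dmneg r$.
\item[(iii)] If $\Gamma \vdash_{\LL} C$ and $C$ is not tautological, then $\Gamma^{C} \vdash_{\LL} s$.
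\end{itemize}
\end{lemma}

\begin{proof}
For (i), substitute $C$ for $s$ and note that $l \wedge C$ is equivalent to $l$ for $l \in C$. For (ii) and (iii), let $\sigma$ fix the variables outside $C$ and put
\begin{align*}
  \sigma l & = l \wedge s & & \text{if } l \in C \text{ and } \bar{l} \notin C, \\
  \sigma p & = (p \wedge s) \vee (\dmneg s \wedge r) & & \text{if } p, \dmneg p \in C.
\end{align*}
In the first case $\sigma \bar{l}$ is equivalent to $\bar{l} \vee \dmneg s$. In the second case $\sigma (\dmneg p)$ is equivalent to $(\dmneg p \vee \dmneg s) \wedge (s \vee \dmneg r)$. Hence $l \vdash_{\B} \sigma l$ for each $l \notin C$, while for each $l \in C$
\[
  l \wedge s \vdash_{\B} \sigma l \quad \text{and} \quad \sigma l \vdash_{\B} s \vee r \vee \dmneg r.
\]
By monotonicity $\Gamma^{C}$ entails each formula of $\sigma[\Gamma]$ in $\B$. Moreover, $\sigma[\Gamma] \vdash_{\LL} \sigma C$ and $\sigma C \vdash_{\B} s \vee r \vee \dmneg r$. If $C$ is not tautological, the second case does not arise and $\sigma C \vdash_{\B} s$.
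\end{proof}

\begin{lemma} \label{lem:one-variable}
If $\Var \chi \subseteq \{ s \}$, then either $\chi \vdash_{\B} s$ or the result $\chi(\bot)$ of substituting $\bot$ for $s$ in $\chi$ is a theorem of $\B$.
\end{lemma}

\begin{proof}
If some state omitting $s$ satisfies $\chi$, then $\{ \dmneg s \} \vDash \chi$. This means that every state satisfies $\chi(\bot)$.
\end{proof}

For a set of literals $P$, let $\varphi \restr P$ be the result of replacing each literal outside $P$ by $\bot$ in $\varphi$. Thus $x \vDash \varphi \restr P$ if and only if $x \cap P \vDash \varphi$, and $\varphi \restr P \vdash_{\B} \varphi$. The proof of interpolation in \cite{prenosil17} erases superfluous variables from a normal proof. The next lemma does the same for literals, with no need for a normal form.

\begin{lemma} \label{lem:restriction}
If $\LL$ is a cut logic and $\Gamma \vdash_{\LL} \varphi$, then $\Gamma \vdash_{\LL} \varphi \restr \Lit \Gamma$.
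\end{lemma}

\begin{proof}
Let $P = \Lit \Gamma$ and $T = \set{\psi}{\Gamma \vdash_{\LL} \psi \restr P}$. The set $T$ includes $\Gamma$. It is closed under consequence in $\B$, because $x \vDash \psi \restr P$ if and only if $x \cap P \vDash \psi$. It suffices to show that it is also closed under the instances of each generalized cut rule $\Delta \vdash C$ of $\LL$.

Suppose that $\sigma[\Delta] \subseteq T$. Put $\tau l = (\sigma l) \restr P$ for $l \in C$, and $\tau p = \sigma p$ for variables $p$ outside $C$. This defines a substitution, as $C$ is not tautological. Each $l \in \Lit \Delta$ either belongs to $C$ or has its variable outside $C$, so in either case $(\sigma l) \restr P \vdash_{\B} \tau l$. For $\delta \in \Delta$, the formula $(\sigma \delta) \restr P$ is equivalent to the result of replacing each literal $l$ in $\delta$ by $(\sigma l) \restr P$. By monotonicity it entails $\tau \delta$. Hence $\Gamma \vdash_{\LL} \tau \delta$ for all $\delta \in \Delta$, and so $\Gamma \vdash_{\LL} \tau C$. But $\tau C$ is equivalent to $(\sigma C) \restr P$, so $\sigma C \in T$.
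\end{proof}

In particular, a non-trivial cut logic does not extend $\LP$: the lemma would turn $\emptyset \vdash r \vee \dmneg r$ into $\emptyset \vdash \bot$.

\begin{theorem} \label{thm:equivalences}
The following are equivalent for each super-Belnap logic $\LL$ which does not extend $\LP$:
\begin{itemize}
\item[(i)] $\LL$ has interpolation.
\item[(ii)] $\LL$ has \emph{cancellation}: if $\Gamma \vdash_{\LL} s \vee r \vee \dmneg r$ for variables $s$ and $r \notin \Var \Gamma \cup \{ s \}$, then $\Gamma \vdash_{\LL} s$.
\item[(iii)] $\LL$ is a cut logic.
\item[(iv)] If $\Gamma \vdash_{\LL} \varphi$, then $\Gamma \vdash_{\LL} \varphi \restr \Lit \Gamma$.
\item[(v)] $\LL$ has Lyndon $(\LL, \B)$-interpolation.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $\chi$ be an interpolant of a rule as in (ii). Then $\Var \chi \subseteq \{ s \}$ and $\chi(\bot) \vdash_{\LL} r \vee \dmneg r$. Since $\LL$ does not extend $\LP$, the formula $\chi(\bot)$ is not a theorem. Lemma~\ref{lem:one-variable} gives $\chi \vdash_{\B} s$, so $\Gamma \vdash_{\LL} s$.

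Assume (ii). The logic $\LL$ is axiomatized by its rules of the form $\Gamma \vdash C$. For each of these, $\Gamma^{C} \vdash_{\LL} s$ by Lemma~\ref{lem:separation}\,(ii) and cancellation. By Lemma~\ref{lem:separation}\,(i) these generalized cut rules axiomatize $\LL$.

Lemma~\ref{lem:restriction} leads from (iii) to (iv). Under (iv), the formula $\varphi \restr \Lit \Gamma$ is the interpolant required in (v), and (v) implies (i) trivially.
\end{proof}

We can now state the classification. Let $\LL^{\circ}$ be $\LP$ if $\LL$ extends $\LP$, and $\B$ otherwise.

\begin{theorem}[Classification] \label{thm:classification}
A super-Belnap logic has interpolation if and only if it is a cut logic or one of $\LP$, $\LP \vee \ECQ$, and $\CL$. If $\LL$ is non-trivial and has interpolation, then the following are equivalent for all super-Belnap logics $\LL_{1}, \LL_{2} \subseteq \LL$:
\begin{itemize}
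\item[(i)] $\LL$ has $(\LL_{1}, \LL_{2})$-interpolation.
\item[(ii)] $\LL$ has Lyndon $(\LL_{1}, \LL_{2})$-interpolation.
\item[(iii)] $\LL_{\cut} \subseteq \LL_{1}$ and $\LL^{\circ} \subseteq \LL_{2}$.
\end{itemize}
\end{theorem}

\begin{proof}
In the trivial logic $\bot$ is always an interpolant. By Theorem~\ref{thm:equivalences} and Proposition~\ref{prop:known}\,(i), the first claim and the implication from (iii) to (ii) will follow once we show that each of the three named logics $\LL$ has Lyndon $(\LL_{\cut}, \LP)$-interpolation. Let $\Gamma \vdash_{\LL} \varphi$, let $Q = \Lit \varphi$, and let $Q'$ be the set of all other literals.

For $\LL = \LP$ we may assume by finitarity that $\Gamma = \{ \gamma \}$. Obtain $\chi$ from $\gamma$ by replacing the literals in $Q'$ by $\top$. Then $\gamma \vdash_{\B} \chi$. If a complete state $y$ satisfies $\chi$, then the complete state $y \cup Q'$ satisfies $\gamma$ and hence $\varphi$, so $y \vDash \varphi$.

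For $\LL = \LP \vee \ECQ$, Proposition~\ref{prop:known}\,(iv) shows that either the previous case applies or $\Gamma \vdash_{\LL} \bot$. The latter is a generalized cut rule, and then $\bot$ is the required interpolant.

For $\LL = \CL$ we refine Milne's theorem \cite{milne16}. Again let $\Gamma = \{ \gamma \}$, and let $\chi$ be the disjunction of the formulas $\bigwedge (x \cap Q)$, where $x$ ranges over the consistent subsets of $\Lit \gamma$ which satisfy $\gamma$. Then $\gamma \vdash_{\K} \chi$, and $\K \subseteq \CL_{\cut}$. If a complete state $y$ includes such a set $x \cap Q$, then there is a classical state $z$ with $x \subseteq z \subseteq y \cup Q'$. It satisfies $\gamma$ and hence $\varphi$, so $y \vDash \varphi$.

Clearly (ii) implies (i). Assume (i), and let $\Gamma \vdash C$ be a generalized cut rule of $\LL$. By Lemma~\ref{lem:separation}\,(iii) we have $\Gamma^{C} \vdash_{\LL} s$, so $\Gamma^{C} \vdash_{\LL_{1}} \chi$ and $\chi \vdash_{\LL} s$ for some $\chi$ with $\Var \chi \subseteq \{ s \}$. Since $\LL$ is non-trivial, $\chi(\bot)$ is not a theorem, whence $\chi \vdash_{\B} s$. Lemma~\ref{lem:separation}\,(i) now gives $\Gamma \vdash_{\LL_{1}} C$. Finally, an interpolant of $\emptyset \vdash_{\LL} r \vee \dmneg r$ is a theorem of $\LL$ without variables, so it is equivalent to $\top$. Thus $\LP \subseteq \LL$ implies $\LP \subseteq \LL_{2}$.
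\end{proof}

For the three exceptional logics, $\LL_{\cut}$ is easy to identify. By (\ref{eq:clauses}) we have $\LP_{\cut} = \B$. By (\ref{eq:clauses}) and Proposition~\ref{prop:known}\,(iv), the logic $(\LP \vee \ECQ)_{\cut}$ is axiomatized by the rules $\Gamma \vdash \bot$ with $\Gamma$ classically unsatisfiable. Lastly, $\CL_{\cut}$ extends $\K$ but not $\LP$, so it equals $\K$.

\begin{corollary}[Uniform Lyndon interpolation]
Let $\LL$ be a super-Belnap logic with interpolation, $\varphi$ a formula, and $P \subseteq \Lit \varphi$. There are formulas $\alpha$ and $\beta$ with literals in $P$ such that, whenever $\Lit \psi \cap \Lit \varphi \subseteq P$,
\[
  \varphi \vdash_{\LL} \psi \iff \alpha \vdash_{\LL} \psi \qquad \text{and} \qquad \psi \vdash_{\LL} \varphi \iff \psi \vdash_{\LL} \beta.
\]
\end{corollary}

\begin{proof}
We may assume that $\LL$ is non-trivial. Up to equivalence there are finitely many formulas $\chi$ with literals in $P$. Let $\alpha$ be the conjunction of those with $\varphi \vdash_{\LL} \chi$, and $\beta$ the disjunction of those with $\chi \vdash_{\LL^{\circ}} \varphi$. Since $\LL^{\circ}$ is defined by a class of states, $\beta \vdash_{\LL^{\circ}} \varphi$. This gives the implications from right to left. Their converses follow from Lyndon $(\LL, \LL^{\circ})$-interpolation.
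\end{proof}

Cancellation can be verified without knowing any axiomatization of the logic, as the next proof illustrates.

\begin{theorem} \label{thm:etl}
All extensions of a super-Belnap logic $\LL$ have interpolation if and only if $\ETL \subseteq \LL$ or $\LP \subseteq \LL$.
\end{theorem}

\begin{proof}
If $\LL$ extends neither logic, then it lies below $\K \cap (\LP \vee \ECQ)$ by Proposition~\ref{prop:known}. This intersection does not extend $\LP$. It validates $(p \wedge \dmneg p) \vee s \vdash s \vee r \vee \dmneg r$ but not $(p \wedge \dmneg p) \vee s \vdash s$, so it lacks interpolation.

For the converse it suffices to prove cancellation for each $\LL \in [\ETL, \K]$. Suppose that $\Gamma \vdash_{\LL} s \vee r \vee \dmneg r$ with $r$ fresh, but $\Gamma \nvdash_{\LL} s$. Let $T$ be the set of consequences of $\Gamma$ in $\LL$. Some state satisfies $T$ and omits $s$. Each formula involves only finitely many literals, so by Zorn's lemma this state includes a minimal state $x$ satisfying $T$. Substituting for $r$, we see that $s \vee q \vee \dmneg q \in T$ for each variable $q$. Hence $x$ is complete, and $x' = \set{l}{\bar{l} \notin x}$ is a subset of $x$.

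We claim that $x'$ satisfies $T$. Otherwise some clause $D \in T$ is disjoint from $x'$, that is, $\bar{l} \in x$ for all $l \in D$. By the minimality of $x$, for each $l \in D$ there is a clause $D_{l} \in T$ with $D_{l} \cap x = \{ \bar{l} \}$. Let $E = \bigcup_{l \in D} (D_{l} \setminus \{ \bar{l} \})$. The clauses $D_{l}$ jointly entail $\dmneg D \vee E$ in $\B$. The rule of $\ETL$ therefore yields $E \in T$, which is impossible because $E \cap x = \emptyset$.

By minimality $x' = x$, so $x$ is consistent. But then $x \setminus \{ r, \dmneg r \}$ is a consistent state which satisfies $\Gamma$ and not $s \vee r \vee \dmneg r$. This contradicts $\LL \subseteq \K$.
\end{proof}

A logic has \emph{Maehara interpolation} if, whenever $\Gamma, \Delta \vdash \varphi$, there is a formula $\chi$ with $\Gamma \vdash \chi$ and $\chi, \Delta \vdash \varphi$ and $\Var \chi \subseteq \Var \Gamma \cap \Var (\Delta \cup \{ \varphi \})$. For superintuitionistic logics this is equivalent to interpolation (see \cite{fussner25}). Here it is much stronger.

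\begin{theorem} \label{thm:maehara}
The super-Belnap logics with Maehara interpolation are exactly $\B$, $\K$, $\LP$, $\CL$, and the trivial logic.
\end{theorem}

\begin{proof}
The positive part is a standard argument. Let $\LL$ be one of the first four logics, and consider only states of the kind which defines $\LL$. We may assume that $\Gamma = \{ \gamma \}$. Put $V = \Var (\Delta \cup \{ \varphi \})$, and let $P$ be the set of literals over $V \cap \Var \gamma$. Let $\chi$ be the disjunction of the finitely many formulas $\bigwedge (x \cap P)$ with $x \vDash \gamma$. Then $\gamma \vdash_{\LL} \chi$. Suppose that $y$ satisfies $\Delta$ and includes such a set $x \cap P$. The state which agrees with $y$ on $V$ and with $x$ elsewhere is of the same kind, and it satisfies $\gamma$ and $\Delta$. It therefore satisfies $\varphi$, and so does $y$.

Conversely, let $\LL$ be a non-trivial logic with Maehara interpolation other than $\B$ and $\LP$. By Theorem~\ref{thm:classification} and $\LP_{\cut} = \B$, it does not lie below $\LP$, so it extends $\ECQ$. Let $\gamma = (p \wedge \dmneg p) \vee s$ and $\alpha = (p \wedge \dmneg s) \vee s$. In $\B$ the premises $\gamma$ and $\dmneg s$ entail both $\alpha$ and $\dmneg \alpha$, so $\gamma, \dmneg s \vdash_{\LL} \bot$. Hence $\gamma \vdash_{\LL} \chi$ and $\chi, \dmneg s \vdash_{\LL} \bot$ for some $\chi$ with $\Var \chi \subseteq \{ s \}$. The second rule shows that $\chi(\bot)$ is not a theorem. Thus $\gamma \vdash_{\LL} s$ by Lemma~\ref{lem:one-variable}. So $\LL$ extends $\K$, and it is $\K$ or $\CL$ by Proposition~\ref{prop:known}\,(i).
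\end{proof}

\section{Graphs and the complexity of interpolation}
\label{sec:graphs}

We now give a semantics for cut logics and use it to find out how hard it is to recognize them. A \emph{graph} is a possibly empty set with a symmetric adjacency relation. Loops are allowed, and a vertex with a loop is not isolated. A \emph{homomorphic image} of $G$ is the target of a homomorphism from $G$ which is surjective on vertices.

\begin{definition}
States $x$ and $y$ are \emph{compatible} if there is no $l \in x$ with $\bar{l} \in y$. A \emph{labelling} of a graph assigns a state to each vertex so that adjacent vertices receive compatible states. It \emph{satisfies} a formula if all of its labels do. A rule \emph{holds} in a graph if each labelling which satisfies the premises satisfies the conclusion.
\end{definition}

By induction on $\varphi$, if $x$ and $y$ are compatible, then we cannot have both $x \vDash \varphi$ and $y \vDash \dmneg \varphi$. Hence each map $\sigma^{*}$ preserves compatibility, and the rules which hold in a graph form a super-Belnap logic. For example, a single vertex yields $\B$ if it has no loop and $\K$ if it has one. For a class $\GG$ of finite graphs, let $\Log \GG$ be the finitary part of the logic of rules which hold throughout $\GG$.

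Given a formula $\gamma$, let $G_{\gamma}$ be the finite graph whose vertices are the minimal states satisfying $\gamma$, with compatibility as adjacency.

\begin{lemma} \label{lem:definable}
Let $\lambda$ be a labelling of $G_{\gamma}$ which satisfies $\Delta$, and let $C$ be a non-tautological clause. There is a substitution $\sigma$ into formulas over $\Var \gamma$ such that $\gamma \vdash_{\B} \sigma \delta$ for all $\delta \in \Delta$, and such that for each vertex $x$ we have $x \vDash \sigma C$ if and only if $\lambda(x) \vDash C$.
\end{lemma}

\begin{proof}
Choose one literal from each complementary pair so that all literals of $C$ are chosen. For each chosen $l$, let $\sigma l$ be the disjunction of the formulas $\bigwedge y$ over all vertices $y$ with $l \in \lambda(y)$. Distinct vertices are incomparable, so a vertex $x$ satisfies $\sigma l$ if and only if $l \in \lambda(x)$. This proves the claim about $C$. If $\bar{l} \in \lambda(x)$, then each of these vertices $y$ is incompatible with $x$, so $x \vDash \dmneg \bigwedge y$. Hence $x \vDash \sigma \bar{l}$. We conclude that $\lambda(x) \subseteq \sigma^{*} x$, so every minimal state satisfying $\gamma$ satisfies $\sigma[\Delta]$.
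\end{proof}

In the other direction, given a finite graph $H$, take a variable $p_{v}$ for each vertex $v$ and put
\[
  x_{v} = \{ p_{v} \} \cup \set{\dmneg p_{u}}{u \text{ is not adjacent to } v}, \qquad \eta_{H} = \bigvee_{v \in H} \bigwedge x_{v}.
\]
The states $x_{u}$ and $x_{v}$ are compatible exactly when $u$ and $v$ are adjacent. So if a labelling $\lambda$ of $G$ satisfies $\eta_{H}$, then there is a map $f$ with $x_{f(a)} \subseteq \lambda(a)$ for all $a \in G$, and it is a homomorphism from $G$ to $H$.

\begin{theorem} \label{thm:graphs}
The map $\GG \mapsto \Log \GG$ is a dual order isomorphism from the classes of finite graphs closed under finite disjoint unions (including the empty union) and homomorphic images onto the finitary cut logics.
\end{theorem}

\begin{proof}
Suppose that $\Gamma \vdash C$ holds in $G$, and take a labelling of $G$ which satisfies $\Gamma^{C}$. Delete the literals of $C$ from each label which omits $s$. The result is a labelling which satisfies $\Gamma$, so each of its labels meets $C$. Therefore no label omitted $s$, and $\Gamma^{C} \vdash s$ holds in $G$. By Lemma~\ref{lem:separation}\,(i), each $\Log \GG$ is a cut logic.

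Next let $\LL$ be a finitary cut logic, and let $\GG$ consist of the finite graphs in which all of its rules hold. This class has the two closure properties, since labellings pull back along homomorphisms, and $\LL \subseteq \Log \GG$. Suppose that $\Gamma \nvdash_{\LL} \varphi$ with $\Gamma$ finite. Let $\gamma$ be the conjunction of all consequences of $\Gamma$ in $\LL$ over the variables of $\Gamma$ and $\varphi$, taken up to equivalence. The identity labelling of $G_{\gamma}$ satisfies $\Gamma$ but not $\varphi$. To see that $G_{\gamma} \in \GG$, let $\Delta \vdash C$ be a generalized cut rule of $\LL$, let $\lambda$ satisfy $\Delta$, and take $\sigma$ from Lemma~\ref{lem:definable}. Then $\Gamma \vdash_{\LL} \sigma C$, so $\gamma \vdash_{\B} \sigma C$, and so $\lambda$ satisfies $C$. Thus $\LL = \Log \GG$.

It remains to show that if $\GG$ has the closure properties and all rules of $\Log \GG$ hold in a finite graph $H$, then $H \in \GG$. For each $w \in H$ the rule $\eta_{H} \vdash \bigvee_{v \neq w} p_{v}$ fails in $H$ under the labelling $v \mapsto x_{v}$. It therefore fails in some $G^{w} \in \GG$. The associated homomorphism from $G^{w}$ to $H$ takes the value $w$ at any vertex where the conclusion fails. So $H$ is a homomorphic image of the disjoint union of the graphs $G^{w}$.
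\end{proof}

To refute interpolation we use a slightly different kind of model. Let $H^{+}$ be the graph $H$ with a new isolated vertex $*$ whose label is required to be complete. The maps $\sigma^{*}$ preserve completeness, so the rules which hold in $H^{+}$ again form a super-Belnap logic. If $H$ is non-empty, this logic does not extend $\LP$, because the vertices of $H$ may be labelled by $\emptyset$. For a formula $\gamma$ and fresh variables $s$, $t$, $r$, put
\[
  \widehat{\gamma} = t \wedge ((\gamma \wedge s) \vee \dmneg t), \qquad \kappa_{n} = (q_{1} \wedge \dmneg q_{1}) \vee \dots \vee (q_{n} \wedge \dmneg q_{n}).
\]
A graph has a labelling which satisfies $\kappa_{n}$ if and only if it is $n$-colourable. In a labelling which satisfies $\widehat{\gamma}$, every label contains $t$. The label of a non-isolated vertex thus omits $\dmneg t$ and satisfies $\gamma \wedge s$. In particular,
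\begin{equation} \label{eq:plus}
  \widehat{\gamma} \vdash s \vee r \vee \dmneg r \text{ holds in } H^{+} \text{ if } H \text{ has no isolated vertices.}
\end{equation}

\begin{lemma} \label{lem:reduction}
The logic $\LL_{\gamma}$ axiomatized by $\kappa_{3} \vdash \bot$ and $\widehat{\gamma} \vdash s \vee r \vee \dmneg r$ has interpolation if and only if $G_{\gamma}$ is $3$-colourable.
\end{lemma}

\begin{proof}
The graph $G_{\widehat{\gamma}}$ consists of a copy of $G_{\gamma}$ and the isolated vertex $\{ t, \dmneg t \}$. If $G_{\gamma}$ is $3$-colourable, then so is $G_{\widehat{\gamma}}$, and Lemma~\ref{lem:definable} gives $\widehat{\gamma} \vdash_{\B} \sigma \kappa_{3}$ for some $\sigma$. The second rule is then redundant and $\LL_{\gamma}$ is a cut logic.

Otherwise let $H$ be $G_{\gamma}$ without its isolated vertices. It is not $3$-colourable, so the first rule holds vacuously in $H^{+}$, and the second holds by (\ref{eq:plus}). Hence $\LL_{\gamma}$ does not extend $\LP$. Label each $x \in H$ by $x \cup \{ s, t \}$, and label $*$ by the set of all literals other than $s$. This labelling refutes $\widehat{\gamma} \vdash s$, so $\LL_{\gamma}$ lacks cancellation.
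\end{proof}

\begin{lemma} \label{lem:hard}
It is NEXPTIME-hard to decide, given $\gamma$, whether $G_{\gamma}$ is $3$-colourable.
\end{lemma}

\begin{proof}
We reduce from succinct $3$-colourability, which is NEXPTIME-complete \cite{papadimitriou86,kolaitis91}. An instance is a Boolean circuit with $2n$ inputs. The question is whether $\{0,1\}^{n}$ can be coloured by three colours so that $u$ and $v$ get different colours whenever the circuit accepts $(u, v)$.

Let $z$ be a tuple with one variable for each input and gate, and let $z'$ and $z''$ be its two $n$-tuples of input variables. Let $\varepsilon$ be the conjunction of all formulas $z_{j} \vee \dmneg z_{j}$ and of a formula of polynomial size which says classically that $z$ is an accepting computation. Take new $n$-tuples of variables $a$, $b$ and new variables $c_{0}, \dots, c_{3}$. Write $\theta_{i}$ for $c_{i} \wedge \dmneg c_{i}$ and $a \equiv b$ for $\bigwedge_{j} ((a_{j} \wedge b_{j}) \vee (\dmneg a_{j} \wedge \dmneg b_{j}))$. Put
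\[
  \gamma = (\theta_{0} \wedge (a \equiv b)) \vee ((\theta_{1} \vee \theta_{2}) \wedge \varepsilon \wedge (a \equiv z')) \vee (\theta_{3} \wedge \varepsilon \wedge (b \equiv z'')).
\]
For a bit string $u$, let $a[u]$ contain $a_{j}$ if $u_{j} = 1$ and $\dmneg a_{j}$ if $u_{j} = 0$, and similarly for other tuples. The following \emph{principal} states satisfy $\gamma$. In the last two lines $e$ is an accepting computation with input $(u, v)$:
\begin{align*}
  X_{u} & = \{ c_{0}, \dmneg c_{0} \} \cup a[u] \cup b[u] & & (u \in \{0,1\}^{n}), \\
  Y_{e}^{i} & = \{ c_{i}, \dmneg c_{i} \} \cup z[e] \cup a[u] & & (i = 1, 2), \\
  Y_{e}^{3} & = \{ c_{3}, \dmneg c_{3} \} \cup z[e] \cup b[v].
\end{align*}
Let $F$ be the compatibility graph of the principal states. Its edges are as follows: for each $e$, the states $Y_{e}^{1}$, $Y_{e}^{2}$, $Y_{e}^{3}$ form a triangle, the first two are adjacent to $X_{u}$, and the third is adjacent to $X_{v}$. A $3$-colouring must give $Y_{e}^{3}$ the colour of $X_{u}$, so a colouring of the states $X_{u}$ extends to this triangle exactly when $X_{u}$ and $X_{v}$ have different colours. Thus $F$ is $3$-colourable if and only if the instance is positive.

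Define an \emph{extra} state like $Y_{e}^{i}$, but with arbitrary $u$ and $v$ and with $z[e]$ replaced by an inconsistent set of literals over $z$ which involves every $z_{j}$. Every state satisfying $\gamma$ includes a principal or an extra state. Let $F'$ be the compatibility graph of all principal and extra states. Passing to subsets preserves compatibility, so there are homomorphisms $F \to G_{\gamma} \to F'$. An extra state is incompatible with each $Y_{e}^{i}$ and with each extra state, itself included, and it is compatible with just one $X_{u}$. Hence $F'$ is $3$-colourable whenever $F$ is, and the same holds for $G_{\gamma}$ and conversely.
\end{proof}

\begin{theorem} \label{thm:complexity}
Deciding whether a finite set $R$ of finitary rules axiomatizes a super-Belnap logic with interpolation is NEXPTIME-complete. Hardness already holds for sets of two rules.
\end{theorem}

\begin{proof}
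Hardness follows from Lemmas~\ref{lem:reduction} and~\ref{lem:hard}. Let $\LL$ be the logic axiomatized by $R$. By Lemma~\ref{lem:separation} and Theorems~\ref{thm:equivalences} and~\ref{thm:classification}, it has interpolation if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\emptyset \vdash_{\LL} r \vee \dmneg r$.
\item[(b)] $\Delta^{C} \vdash_{\LL} s$ for each rule $\Delta \vdash \psi$ in $R$ and each clause $C \subseteq \Lit \psi$ with $\psi \vdash_{\B} C$.
\end{itemize}
These conditions assert the validity of at most exponentially many rules of polynomial size. It therefore suffices to verify $\Gamma \vdash_{\LL} \varphi$, for finite $\Gamma$, in nondeterministic exponential time.

Suppose that $\Gamma$ and $\varphi$ have $n$ variables. A derivation can be confined to these variables by substituting $\bot$ for all others. Formulas in these variables correspond, up to equivalence, to upward closed sets of states over them, and there are $4^{n}$ such states. Start with the set $X$ of states which satisfy $\Gamma$. Repeatedly guess a rule $\Delta \vdash \psi$ in $R$ and a substitution $\sigma$, given by one upward closed set for each variable of the rule. Check that all states in $X$ satisfy $\sigma[\Delta]$, and remove from $X$ those which do not satisfy $\sigma \psi$. Then $\Gamma \vdash_{\LL} \varphi$ if and only if some run reaches a set whose members all satisfy $\varphi$. Each step takes exponential time, and $X$ can shrink at most $4^{n}$ times.
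\end{proof}

Theorem~\ref{thm:classification} shows that a logic has simple interpolation if and only if its finitary part is a cut logic or one of the three exceptions. The reference to the finitary part cannot be dropped.

\begin{proposition}
Some super-Belnap logic has simple interpolation but not interpolation.
\end{proposition}

\begin{proof}
Let $O_{n}$ be the cycle of length $2n+1$ for $n \geq 1$, and let $\gamma_{n} = \eta_{O_{n}}$, written in pairwise disjoint sets of variables. Put $\Delta = \set{\widehat{\gamma}_{n}}{n \geq 1}$, with the same $s$ and $t$ throughout. Let $\LL_{0}$ be axiomatized by $\kappa_{2} \vdash \bot$, and let $\LL$ extend it by $\Delta \vdash s \vee r \vee \dmneg r$.

A non-empty finite graph in which $\kappa_{2} \vdash \bot$ holds has a closed walk of odd length. Its non-isolated part has no homomorphism to $O_{n}$ for large $n$, so none of its labellings satisfies $\Delta$. Thus $\LL$ holds in every finite graph in which $\LL_{0}$ holds. By Theorem~\ref{thm:graphs} the finitary part of $\LL$ is the cut logic $\LL_{0}$.

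Now let $H$ be the direct product of all the cycles $O_{n}$. Admit only those labellings of $H^{+}$ in which, for each literal, its presence in the label of $v \in H$ depends on finitely many coordinates of $v$. This condition is preserved by the maps $\sigma^{*}$, so these labellings define a super-Belnap logic, which does not extend $\LP$. None of them satisfies $\kappa_{2}$, because a finite product of odd cycles has a closed walk of odd length. Together with (\ref{eq:plus}), this shows that the logic extends $\LL$. Label $v \in H$ by $\{ s, t \} \cup \bigcup_{n} x_{v_{n}}$, and label $*$ by the set of all literals other than $s$. This labelling is admitted and refutes $\Delta \vdash s$, so $\LL$ lacks cancellation.
\end{proof}

\section{Normal proofs with boundedly many premises}
\label{sec:local}

The normal form theorem of \cite[Section~4]{prenosil17} applies to calculi with the so-called expansion property. It arranges each proof into elimination rules, followed by atomic instances of structural rules, followed by introduction rules. A normal proof of an atomic sequent from atomic sequents therefore consists of atomic sequents only. If the rules of the calculus have at most $k$ premises, its logic is thus $k$-local in the following sense.

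\begin{definition}
Let $k \geq 1$. A logic $\LL$ is \emph{$k$-local} if, whenever a clause $C$ follows in $\LL$ from a set of clauses $\Gamma$, it has a well-founded derivation from $\Gamma$ which consists of clauses and in which each step is a rule of $\LL$ with at most $k$ premises.
\end{definition}

It was shown in \cite{prenosil17} that the usual calculi for $\B$, $\K$, $\LP$, and $\CL$ have the expansion property, whereas the natural rule for $\ECQ$ does not. We show that no better choice of rules is possible.

\begin{theorem} \label{thm:local}
The logics $\B$, $\Kleq$, $\K$, $\LP$, $\CL$, and the trivial logic are $2$-local. No other super-Belnap logic is $k$-local for any $k$.
\end{theorem}

\begin{proof}
The trivial logic is clearly $2$-local, and $\B$, $\K$, $\LP$, and $\CL$ are $2$-local by the result just quoted. Let $\Gamma \vdash_{\Kleq} C$. If $C$ is not tautological, then it includes a member of $\Gamma$ by (\ref{eq:clauses}). If $q, \dmneg q \in C$, take a derivation in $\K$ with at most two premises per step, and add $q$ and $\dmneg q$ to each of its clauses. Every step remains valid in $\K$ and becomes valid in $\LP$, and the new leaves follow from members of $\Gamma$ in one step.

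Now let $\LL \neq \B$ be non-trivial and $k$-local. Put
\[
  \pi = \bigvee_{i=1}^{2k} \bigwedge_{j=1}^{2k} p_{ij}.
\]
The pair $\pi$, $\dmneg \pi$ is equivalent to a set $W$ of clauses, each involving exactly $2k$ variables. Call a clause \emph{old} if it includes a member of $W$. By Proposition~\ref{prop:known}\,(iii) we have $W \vdash_{\LL} q \vee \dmneg q$ for a fresh $q$, and this conclusion is not old. Some step of a derivation given by locality therefore has old premises and a conclusion $D$ which is not old. Hence $\Delta \vdash_{\LL} D$ for some $\Delta \subseteq W$ with at most $k$ elements.

Form a state $x$ by choosing from each member of $\Delta$ a literal outside $D$. Form a state $y$ by choosing from each member of $\Delta$ a literal so that the variables chosen are distinct and do not occur in $x$. This is possible because each member has $2k$ variables. Both $x$ and $y \cup \{ s \}$ satisfy $\Delta^{D}$, and $\Delta^{D} \vdash_{\LL} s \vee r \vee \dmneg r$ by Lemma~\ref{lem:separation}\,(ii). Let $\sigma$ send the variables of $x$ to a fresh variable $p$, send the literals of $y$ to $s$, and fix $s$ and $r$. Then $x \subseteq \sigma^{*} \{ p, \dmneg p \}$ and $y \cup \{ s \} \subseteq \sigma^{*} \{ s \}$. So $(p \wedge \dmneg p) \vee s$ entails each formula of $\sigma[\Delta^{D}]$ in $\B$, and we obtain
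\begin{equation} \label{eq:kleq}
  (p \wedge \dmneg p) \vee s \vdash_{\LL} s \vee r \vee \dmneg r.
\end{equation}
That is, $\Kleq \subseteq \LL$. We now go through the intervals of Proposition~\ref{prop:known}\,(ii).

If $\LL \subseteq \LP$, then either $\LL = \LP$ or $\LL \subseteq \K$, and in the latter case $\LL = \Kleq$.

If $\ETL \subseteq \LL$, then either $\LL = \CL$ or $\LL \subseteq \K$. In the latter case $\LL$ has cancellation by Theorems~\ref{thm:etl} and~\ref{thm:equivalences}. Applying it to (\ref{eq:kleq}) gives $\LL = \K$.

Finally, suppose that $\ECQ \subseteq \LL \subseteq \LP \vee \ECQ$. Then $W \vdash_{\LL} \bot$. Any set of at most $k$ clauses, each old or tautological, is satisfied by a classical state, since we may choose literals with distinct variables from the old ones. By Proposition~\ref{prop:known}\,(iv) and (\ref{eq:clauses}), every clause which follows in $\LL$ from such a set is again old or tautological. The empty clause is neither, which contradicts locality.
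\end{proof}

Outside these six logics, then, every calculus to which the normal form theorem applies has no finite bound on the number of premises of its rules. This holds in particular for $\ECQ$ and $\ETL$, although each is axiomatized by one rule with two premises and each has interpolation.

\end{document}
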